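\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem,hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\rd}{{\mathds R^d}}
\newcommand{\Pp}{\mathds P}
\newcommand{\Ee}{\mathds E}
\newcommand{\I}{\mathds 1}
\newcommand{\scalp}[2]{\langle #1,\,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title[Regularity of SDEs with L\'evy Noise]{A Short Proof of Regularity for SDEs driven by Additive L\'evy Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{L\'evy process; strong Feller property; coupling; Kantorovich distance.}
\subjclass[2020]{60J35; 60G51; 60H10.}

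\begin{abstract}
    We give a short proof of the theorem of Liang, Schilling and Wang on the modulus of continuity of the transition semigroup of an SDE with additive pure jump L\'evy noise. Instead of running a coupling process until its components meet, we differentiate in time a Kantorovich distance between two transition probabilities. No coupled SDE has to be solved and no stopping time is used. One argument covers both rotationally symmetric and general noise, and the drift may be discontinuous.
\end{abstract}

\maketitle

A standard way to prove that a Markov semigroup is smoothing is to construct two copies of the process which meet quickly when they start close to each other. For diffusions this is done in \cite{LR,CL,PW}; couplings for L\'evy processes and L\'evy-driven equations can be found in \cite{SW,Wang,Majka,LW,LSW}. In the jump case much of the effort goes into the existence of the coupling process. Its noise depends on the current position of both components, and this dependence is singular on the diagonal, where the process is meant to arrive.

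We work in the setting of Liang, Schilling and Wang \cite{LSW}. Let $Z$ be a pure jump L\'evy process in $\rd$ with L\'evy measure $\nu$, let $b:\rd\to\rd$ be measurable, and suppose that the stochastic differential equation (SDE)
\begin{equation}\label{e:sde}
    dX_t=b(X_t)\,dt+dZ_t,\quad X_0=x,
\end{equation}
has a unique strong solution for each $x\in\rd$. We write $p_t(x,\cdot)$ for its transition function and $P_t$ for its semigroup. The main theorem of that paper, \cite[Theorem 3.1]{LSW}, gives a modulus of continuity for $P_tf$ in terms of $\nu$, under a condition on
\begin{gather*}
    B(r):=\frac1r\sup_{|x-y|=r}\scalp{b(x)-b(y)}{x-y},\quad r>0.
\end{gather*}

Our aim is to prove this theorem without making two solutions meet. (Its statement contains a misprint which has to be corrected, see Remark~\ref{R:misprint}.) Let $w(t)$ be a concave Kantorovich distance between $p_t(x,\cdot)$ and $p_t(y,\cdot)$. We show that $w$ decreases at a rate which controls the mass that an optimal plan puts near, but not on, the diagonal. As $w$ cannot lose more than $w(0)$, this mass is small on average, and the theorem follows. Only a derivative has to be estimated, so it is enough to couple the noise in a way that is fixed in advance and alters finitely many jumps per unit time.

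The passage from short-time to global bounds on Kantorovich distances is the idea behind coarse Ricci curvature, see Ollivier \cite{Oll} and, in continuous time, Veysseire \cite{Vey}; derivatives of such distances are studied by duality in \cite{ACJ,KL}. The test function and the use of its concavity are taken from \cite{LSW}. No result of these papers is used below. Besides basic facts on L\'evy processes and monotone functions we need only the Kantorovich--Rubinstein theorem, which is stated in \eqref{e:KR}.

\begin{notation}
    We set $\nu(\{0\})=0$. The symbol $\wedge$ stands for the minimum of two numbers or of two measures, and $B_b(\rd)$ for the bounded Borel functions. Rotational symmetry means invariance under orthogonal maps. Statements of \cite{LSW} are quoted from the arXiv version of November 2018.
\end{notation}

\section{State-independent couplings of the L\'evy noise}\label{S1}

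A \emph{pairing} is a finite measure $\gamma(dz,dz')$ on $\rd\times\rd$ which is invariant under $(z,z')\mapsto(z',z)$ and whose marginal $\lambda$ satisfies $\lambda\leq\nu$. The zero measure is allowed.

Given a pairing, let $(C,C')$ be a compound Poisson process with L\'evy measure $\gamma$. Let $Z^0$ be an independent L\'evy process with L\'evy measure $\nu-\lambda$, whose drift is chosen such that $Z^0+C$ has the law of $Z$. Then $Z^0+C'$ has the law of $Z$, too. Let $X$ and $Y$ be the strong solutions of \eqref{e:sde} driven by these two copies of $Z$ and started at $x$ and $y$. They exist by assumption, they are adapted to the filtration of $(Z^0,C,C')$, and their difference is
\begin{gather*}
    U_t:=X_t-Y_t=x-y+\int_0^t\big(b(X_s)-b(Y_s)\big)\,ds+C_t-C'_t.
\end{gather*}
On a bounded time interval $U$ has finitely many jumps, and it is absolutely continuous between them.

\begin{lemma}\label{L:chain}
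    Let $\epsilon>0$ and $\beta\geq0$, and let $\Phi\in C[0,\epsilon]\cap C^1(0,\epsilon)$ satisfy $\Phi'>0$ and $B\Phi'\leq\beta$ on $(0,\epsilon)$. For $u\in\rd$ put
    \begin{gather*}
        \phi(u):=\Phi(|u|\wedge\epsilon),\qquad
        G_\gamma(u):=\int\big[\phi(u+z-z')-\phi(u)\big]\,\gamma(dz,dz').
    \end{gather*}
    Then, for all $h>0$,
    \begin{equation}\label{e:chain}
        \Ee\,\phi(U_h)\leq\phi(x-y)+\beta h+\int_0^h\Ee\,G_\gamma(U_s)\,ds.
    \end{equation}
\end{lemma}
\begin{proof}
For almost every $s$ with $0<|U_s|<\epsilon$ the ordinary chain rule gives
\begin{gather*}
    \frac d{ds}\phi(U_s)=\Phi'(|U_s|)\,\frac{\scalp{b(X_s)-b(Y_s)}{U_s}}{|U_s|}\leq\Phi'(|U_s|)B(|U_s|)\leq\beta.
\end{gather*}
Hence $\phi(U_t)-\phi(U_s)\leq\beta(t-s)$ whenever $U$ is continuous on $[s,t]$. Indeed, if $\phi(U_t)>\phi(U_s)$, shrink $[s,t]$ to an interval on which $\phi(U)$ has the same end values and otherwise stays strictly between them. Inside this interval $0<|U|<\epsilon$, and we can integrate the above bound. Adding the jumps we get
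\begin{gather*}
    \phi(U_h)\leq\phi(x-y)+\beta h+\sum_{0<s\leq h}\big[\phi(U_{s-}+\Delta C_s-\Delta C'_s)-\phi(U_{s-})\big].
\end{gather*}
Now take expectations and use the compensation formula for $(C,C')$.
\end{proof}

\section{Two explicit pairings}\label{S2}

Fix a unit vector $e$ and a length $a>0$. We need pairings such that
\begin{equation}\label{e:line}
    z-z'\in\{\xi e:|\xi|\leq a\}\quad\text{for $\gamma$-almost all $(z,z')$},
\end{equation}
and for which $\int|z-z'|^2\,d\gamma$ is large.

\subsection{Reflection: rotationally symmetric noise}
Let $\nu$ be rotationally symmetric and $Rz:=z-2\scalp ze e$. For $0<\delta<a/2$ let $\gamma$ be the image of $\I_{\{\delta<|z|\leq a/2\}}\,\nu(dz)$ under $z\mapsto(z,Rz)$. Since $R$ is an involution which preserves this finite measure, $\gamma$ is a pairing. It satisfies \eqref{e:line}, and
\begin{equation}\label{e:refl}
    \int|z-z'|^2\,d\gamma
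    =4\int_{\{\delta<|z|\leq a/2\}}\scalp ze^2\,\nu(dz)
    \xrightarrow[\delta\to0]{}\frac4d\int_{\{|z|\leq a/2\}}|z|^2\,\nu(dz).
\end{equation}
This is the reflection of small jumps used in \cite{Wang,LSW}, but with a fixed mirror and without the smallest jumps.

\subsection{Translation: general noise}
For arbitrary $\nu$ write $\mu_x:=\nu\wedge(\delta_x*\nu)$. Bounding $\mu_{ae}$ by $\nu$ on $\{|z|\geq a/2\}$ and by $\delta_{ae}*\nu$ elsewhere, we see that
\begin{equation}\label{e:finite}
    \mu_{ae}(\rd)\leq2\nu(|z|\geq a/2)<\infty.
\end{equation}
Let $\gamma$ be the average of the images of $\mu_{ae}$ under $z\mapsto(z,z-ae)$ and $z\mapsto(z-ae,z)$. Its marginal is $\frac12(\mu_{ae}+\delta_{-ae}*\mu_{ae})\leq\nu$, so $\gamma$ is a pairing. It satisfies \eqref{e:line}, and
\begin{equation}\label{e:trans}
    \int|z-z'|^2\,d\gamma=a^2\mu_{ae}(\rd).
\end{equation}
This is the refined basic coupling of Luo and Wang \cite{LW} with a fixed step; for random walks the device goes back to Mineka \cite{Min}.

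\section{Regularity of the transition semigroup}\label{S3}

The two parts of \cite[Theorem 3.1]{LSW} differ only in a function $\psi$ and two constants, so we state them together.

\begin{theorem}\label{T}
Consider either of the following cases.
\begin{enumerate}[label=\textup{\alph*)}]
\item $Z$ is rotationally symmetric, $\psi(r)=\int_{\{|z|\leq r\}}|z|^2\,\nu(dz)$, $\theta=\frac14$ and $\kappa=\frac2d$.
\item $Z$ is arbitrary, $\psi(r)=r^2\inf_{|x|\leq r}\mu_x(\rd)$, $\theta=\frac12$ and $\kappa=\frac12$.
\end{enumerate}
Put $\Phi(r):=\int_0^r\int_u^1\psi(\theta s)^{-1}\,ds\,du$ and assume that
\begin{equation}\label{e:hyp}
    \int_0^1\frac s{\psi(s)}\,ds<\infty
    \quad\text{and}\quad
    \limsup_{r\to0}\,B(r)\int_r^1\frac{ds}{\psi(\theta s)}<\kappa.
\end{equation}
Choose $\beta\in[0,\kappa)$ and $\epsilon\in(0,\frac12]$ such that $B\Phi'\leq\beta$ on $(0,\epsilon)$. Then, for all $f\in B_b(\rd)$, $x,y\in\rd$ and $t>0$,
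\begin{equation}\label{e:main}
    |P_tf(x)-P_tf(y)|\leq2\|f\|_\infty\left[\frac1{(\kappa-\beta)t}+\frac1{\Phi(\epsilon)}\right]\Phi(|x-y|\wedge\epsilon).
\end{equation}
In particular, there is a constant $c$, independent of $f$, $x$ and $t$, such that
\begin{equation}\label{e:limsup}
    \limsup_{y\to x}\frac{|P_tf(x)-P_tf(y)|}{\Phi(|x-y|)}\leq\frac{c\,\|f\|_\infty}{1\wedge t}.
\end{equation}
\end{theorem}

\begin{remark}\label{R:misprint}
a) In \cite{LSW} the right-hand side of \eqref{e:limsup} is printed as $c(1\wedge\frac1t)$. The proof given there arrives at a bracket of the same form as in \eqref{e:main}, that is, at \eqref{e:limsup}. In its last line the factor $\|f\|_\infty$ is dropped and a minimum is written for a maximum.

\medskip\noindent
b) The printed bound is false even for $\|f\|_\infty\leq1$. Let $d=1$, $b(x)=x$, and let $Z$ be symmetric $\alpha$-stable with $1<\alpha<2$. In both cases $\psi(r)$ is a multiple of $r^{2-\alpha}$. Thus $0<\Phi'(0+)<\infty$, and \eqref{e:hyp} holds since $B(r)=r$. From $X_t=e^t(x+\int_0^te^{-s}\,dZ_s)$ we get, for $f=\I_{(0,\infty)}$,
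\begin{gather*}
    P_tf(x)=\Pp(x+\sigma_tZ_1>0),\qquad\sigma_t^\alpha=(1-e^{-\alpha t})/\alpha.
\end{gather*}
So $(P_tf)'(0)$ is a positive multiple of $1/\sigma_t$. It is unbounded as $t\to0$ and does not tend to zero as $t\to\infty$.
\end{remark}

We first set up the distance. The function $\psi$ is bounded on $(0,1]$; in case b) this follows from \eqref{e:finite}, which gives $\psi(r)\leq8\int(1\wedge|z|^2)\,\nu(dz)$. For $0\leq r\leq1$ we have $\Phi(r)=\int_0^1(s\wedge r)\,\psi(\theta s)^{-1}\,ds$. By \eqref{e:hyp}, $\Phi$ is therefore continuous, concave and strictly increasing on $[0,1]$, with $\Phi(0)=0$, and it is $C^1$ on $(0,1)$. Thus Lemma~\ref{L:chain} applies, and $\phi(x-y)=\Phi(|x-y|\wedge\epsilon)$ is a bounded metric which induces the usual topology of $\rd$.

The Kantorovich--Rubinstein theorem \cite[Theorem 11.8.2]{Dud} says that, for probability measures $m,m'$ on $\rd$,
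\begin{equation}\label{e:KR}
    W(m,m'):=\min_\pi\int\phi(x-y)\,\pi(dx,dy)=\sup_g\int g\,d(m-m').
\end{equation}
Here $\pi$ runs through the probability measures with marginals $m$ and $m'$, the minimum is attained, and $g$ runs through the functions with $g(0)=0$ and $|g(x)-g(y)|\leq\phi(x-y)$. Set
\begin{gather*}
    w_t(x,y):=W\big(p_t(x,\cdot),p_t(y,\cdot)\big),\quad\text{so that}\quad w_0(x,y)=\phi(x-y).
\end{gather*}
Each $w_t$ is a Borel function, because the supremum in \eqref{e:KR} may be restricted to a countable family which is dense for locally uniform convergence.

\begin{lemma}\label{L:short}
    Let $D:=\{(x,y):0<|x-y|<\epsilon\}$. Under the assumptions of Theorem~\ref{T} we have, pointwise on $\rd\times\rd$,
    \begin{gather*}
        \sup_{h>0}\frac{w_h-w_0}h\leq\beta
        \quad\text{and}\quad
        \limsup_{h\downarrow0}\frac{w_h-w_0}h\leq-(\kappa-\beta)\I_D.
    \end{gather*}
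\end{lemma}
\begin{proof}
For every pairing, $w_h(x,y)\leq\Ee\,\phi(U_h)$. Thus \eqref{e:chain} with $\gamma=0$ gives the first bound. The second is clear outside $D$, since $w_h(x,x)=0$ and $w_h\leq\Phi(\epsilon)$.

Let $x-y=re$ with $|e|=1$ and $0<r<\epsilon$. As $G_\gamma$ is bounded and continuous and $U$ is right-continuous, \eqref{e:chain} shows that
\begin{gather*}
    \limsup_{h\downarrow0}\frac{w_h(x,y)-w_0(x,y)}h\leq\beta+G_\gamma(re)
\end{gather*}
for every pairing $\gamma$. It remains to see that $\inf_\gamma G_\gamma(re)\leq-\kappa$.

Put $M:=\sup_{0<a\leq r}\psi(2\theta a)\in(0,\infty)$. Since $\psi(\theta s)^{-1}\geq1/M$ for $0<s\leq2r$, Taylor's formula with integral remainder gives
\begin{gather*}
    \phi(re+\xi e)-\phi(re)\leq\Phi(r+\xi)-\Phi(r)\leq\Phi'(r)\,\xi-\frac{\xi^2}{2M},\qquad|\xi|\leq r.
\end{gather*}
Integrate this, with $\xi=\scalp{z-z'}e$, against a pairing which satisfies \eqref{e:line} for some $a\leq r$. The linear term vanishes by the symmetry of $\gamma$, so
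\begin{gather*}
    G_\gamma(re)\leq-\frac1{2M}\int|z-z'|^2\,d\gamma.
\end{gather*}
By \eqref{e:refl} in case a), and by \eqref{e:trans} in case b), we obtain $\inf_\gamma G_\gamma(re)\leq-\kappa\,\psi(2\theta a)/M$ for every $a\in(0,r]$. The claim follows from the definition of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
Fix $x,y$, write $w(s):=w_s(x,y)$, and let $\pi_s$ be a minimizer in \eqref{e:KR} for $p_s(x,\cdot)$ and $p_s(y,\cdot)$. By the semigroup property,
\begin{equation}\label{e:CK}
    P_{s+h}g(x)-P_{s+h}g(y)=\int\big[P_hg(x')-P_hg(y')\big]\,\pi_s(dx',dy'),\quad g\in B_b(\rd).
\end{equation}
Taking the supremum over the functions $g$ in \eqref{e:KR} yields $w(s+h)\leq\int w_h\,d\pi_s$, while $w(s)=\int w_0\,d\pi_s$. By the first bound in Lemma~\ref{L:short},
\begin{equation}\label{e:quot}
    \frac{w(s+h)-w(s)}h\leq\int\frac{w_h-w_0}h\,d\pi_s\leq\beta.
\end{equation}
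So $w(s)-\beta s$ is non-increasing. By Lebesgue's theorem on monotone functions, $w$ is differentiable almost everywhere, $w'$ is locally integrable, and
\begin{equation}\label{e:leb}
    w(t)-w(0)\leq\int_0^tw'(s)\,ds,\quad t>0.
\end{equation}
The integrand in \eqref{e:quot} is at most $\beta$. Hence Fatou's lemma and the second bound in Lemma~\ref{L:short} give
\begin{gather*}
    w'(s)\leq-(\kappa-\beta)\,\pi_s(D)\leq0\quad\text{for almost all $s$}.
\end{gather*}
In particular $w\leq w(0)$ by \eqref{e:leb}, and so $\pi_s(|x'-y'|\geq\epsilon)\leq w(s)/\Phi(\epsilon)\leq w(0)/\Phi(\epsilon)$. Using \eqref{e:CK} with $g=f$ and $h=t-s$, we find for almost all $s\in(0,t)$
\begin{gather*}
    |P_tf(x)-P_tf(y)|\leq2\|f\|_\infty\,\pi_s(x'\neq y')
    \leq2\|f\|_\infty\left[\frac{-w'(s)}{\kappa-\beta}+\frac{w(0)}{\Phi(\epsilon)}\right].
\end{gather*}
Average the right-hand side over $s\in(0,t)$. Since \eqref{e:leb} gives $-\int_0^tw'(s)\,ds\leq w(0)$, and $w(0)=\Phi(|x-y|\wedge\epsilon)$, this proves \eqref{e:main}, and \eqref{e:limsup} follows.
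\end{proof}

\section{Comparison with earlier approaches}\label{S4}

\subsection{Coupling processes}
The proof in \cite{LSW} defines a coupling operator, realizes it by an SDE in $\mathds R^{2d}$, applies the operator to $\Phi$, and then estimates the coupling time by localization and Dynkin's formula. The realization is done separately in the two cases. In case a) it is carried out for Lipschitz continuous $b$ in \cite[Section 2.1]{LSW}, and in case b) it is quoted from \cite[Propositions 2.2 and 2.3]{LW}.

Of these steps only the Taylor estimate for $\Phi$ remains here. The pairing is chosen for one point $(x,y)$ at a time and need not even depend measurably on it. The feedback from the state to the noise is replaced by the choice of a new optimal plan $\pi_s$ at each instant. This is why nothing is required of $b$ beyond \eqref{e:hyp} and the well-posedness of \eqref{e:sde}. Moreover, the free choice of the step $a\leq r$ removes the need for $\Phi''$ to be increasing, which is assumed in \cite[Lemmas 3.3 and 3.4]{LSW} but is not among the hypotheses in case b).

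\subsection{Curvature bounds and maximum principles}
The closest precedent for the last step of our proof is \cite{Vey}, where a pointwise bound on the short-time derivative of $w_h$ is shown to imply exponential contraction in $W$. That argument concatenates stopped couplings and uses Zorn's lemma. In our situation the uniform bound $w_h\leq w_0+\beta h$ lets Fatou's lemma do this work. It is the indicator $\I_D$ in Lemma~\ref{L:short}, in place of a multiple of the distance, which leads to an estimate in total variation.

Porretta \cite{Por} avoids coupling processes in a different way, by doubling the variables in the maximum principle for viscosity solutions. He works with continuous drifts and L\'evy measures comparable to a stable one, which is a narrower class than that of Theorem~\ref{T}.

\begin{thebibliography}{99}

\bibitem{ACJ}
A.~Alfonsi, J.~Corbetta, B.~Jourdain: Evolution of the Wasserstein distance between the marginals of two Markov processes. \emph{Bernoulli} \textbf{24} (2018), 2461--2498.

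\bibitem{CL}
M.-F.~Chen, S.-F.~Li: Coupling methods for multidimensional diffusion processes. \emph{Ann.\ Probab.} \textbf{17} (1989), 151--177.

\bibitem{Dud}
R.M.~Dudley: \emph{Real Analysis and Probability}. Cambridge University Press, Cambridge 2002.

\bibitem{KL}
W.Y.~Kang, T.S.~Lim: On optimal Markovian couplings of L\'evy processes. arXiv:2509.23086.

\bibitem{LSW}
M.~Liang, R.L.~Schilling, J.~Wang: A unified approach to coupling SDEs driven by L\'evy noise and some applications. \emph{Bernoulli} \textbf{26} (2020), 664--693; arXiv:1811.08477.

\bibitem{LR}
T.~Lindvall, L.C.G.~Rogers: Coupling of multidimensional diffusions by reflection. \emph{Ann.\ Probab.} \textbf{14} (1986), 860--872.

\bibitem{LW}
D.~Luo, J.~Wang: Refined basic couplings and Wasserstein-type distances for SDEs with L\'evy noises. \emph{Stochastic Process.\ Appl.} \textbf{129} (2019), 3129--3173.

\bibitem{Majka}
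M.B.~Majka: Coupling and exponential ergodicity for stochastic differential equations driven by L\'evy processes. \emph{Stochastic Process.\ Appl.} \textbf{127} (2017), 4083--4125.

\bibitem{Min}
J.~Mineka: A criterion for tail events for sums of independent random variables. \emph{Z.\ Wahrsch.\ Verw.\ Gebiete} \textbf{25} (1973), 163--170.

\bibitem{Oll}
Y.~Ollivier: Ricci curvature of Markov chains on metric spaces. \emph{J.\ Funct.\ Anal.} \textbf{256} (2009), 810--864.

\bibitem{Por}
A.~Porretta: Decay rates of convergence for Fokker--Planck equations with confining drift. arXiv:2210.11090.

\bibitem{PW}
E.~Priola, F.-Y.~Wang: Gradient estimates for diffusion semigroups with singular coefficients. \emph{J.\ Funct.\ Anal.} \textbf{236} (2006), 244--264.

\bibitem{SW}
R.L.~Schilling, J.~Wang: On the coupling property of L\'evy processes. \emph{Ann.\ Inst.\ Henri Poincar\'e Probab.\ Stat.} \textbf{47} (2011), 1147--1159.

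\bibitem{Vey}
L.~Veysseire: Coarse Ricci curvature for continuous-time Markov processes. arXiv:1202.0420.

\bibitem{Wang}
J.~Wang: $L^p$-Wasserstein distance for stochastic differential equations driven by L\'evy processes. \emph{Bernoulli} \textbf{22} (2016), 1598--1616.

\end{thebibliography}

\end{document}
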